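\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[top=3cm, bottom=3cm, left=2.7cm, right=2.7cm]{geometry}

\newtheorem*{conjecture}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QQ}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\title[Unlikely Intersections on Curves: a Short Proof]{A Short Proof of the Finiteness of Unlikely Intersections on Curves in Semiabelian Varieties}
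\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11G10; Secondary 11G50, 14G40}
\keywords{Zilber--Pink conjecture, semiabelian varieties, heights, equidistribution}

\begin{document}

\begin{abstract}
Barroero, K\"uhne and Schmidt proved that if a curve in a semiabelian variety over $\QQ$ lies in no proper algebraic subgroup, then only finitely many of its points lie in algebraic subgroups of codimension at least $2$. We give a short proof of this theorem. Beyond the standard theory of heights, its arithmetic inputs are the Mordell--Weil theorem, the theorems of Siegel and Faltings on curves, and Zhang's inequality on successive minima. It uses neither o-minimality nor transcendence theory, and it does not assume the toric or the abelian case.
\end{abstract}

\maketitle

\section{Introduction}

For a semiabelian variety $G$ over $\QQ$, let $G^{[s]}$ denote the union of its algebraic subgroups of codimension at least $s$. A dimension count suggests that a subvariety of dimension less than $s$ should rarely meet this union. The conjectures of Zilber \cite{Zilber} and Pink \cite{Pink} make this precise.

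\begin{conjecture}
Let $X\subseteq G$ be an irreducible subvariety in which $X\cap G^{[\dim X+1]}$ is Zariski dense. Then $X$ lies in a proper algebraic subgroup of $G$.
\end{conjecture}

The study of curves began with Bombieri, Masser and Zannier \cite{BMZ}. Maurin \cite{Maurin} settled the case of curves in tori, for which Bombieri, Habegger, Masser and Zannier \cite{BHMZ} found a second proof. Habegger and Pila \cite{HP} settled the case of curves in abelian varieties. The subject of this note is the common generalization, due to Barroero, K\"uhne and Schmidt \cite[Theorem 1.1]{BKS}.

\begin{thm}\label{thm:main}
Let $C$ be an irreducible curve in a semiabelian variety $G$, both defined over $\QQ$. If no proper algebraic subgroup of $G$ contains $C$, then the set $C\cap G^{[2]}$ is finite.
\end{thm}

There has been much recent work around this statement. Dogra and Pandit \cite{DP} gave a $p$-adic approach to curves in abelian varieties, and Dill and Ottolini \cite{DO} deduced from Theorem~\ref{thm:main} its analogue over $\C$. A preprint of OpenAI \cite{OAIa} treats subvarieties of any dimension in abelian varieties, using Ax's theorem, a generalized Vojta inequality and the product theorem. As reported in \cite{DO}, proofs of the Zilber--Pink conjecture for mixed Shimura varieties, which implies the conjecture above, have been announced by Alp\"oge and in \cite{OAIb}. We have not examined these last two proofs, and we use no result from the works named in this paragraph.

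The proof in \cite{BKS} rests on K\"uhne's bounded height theorem \cite{Kuehne}, a structure theorem for anomalous subvarieties, Ax's theorem, o-minimal point counting, linear forms in logarithms, lower bounds for degrees of torsion points, and the semiabelian Manin--Mumford and Mordell--Lang theorems. The proof below invokes none of these. It uses Zhang's inequality \cite{Zhang}, on the curve and on its square, and the theorems of Mordell--Weil, Siegel and Faltings. Input of the strength of the last two is to be expected, since Theorem~\ref{thm:main} implies the Mordell--Lang conjecture for curves \cite[Theorem 5.3]{Pink}.

As in \cite{BKS}, we take from \cite{BHMZ} the idea of subtracting a point from one of its Galois conjugates. We encode a connected subgroup by two orthogonal projectors, one for the toric and one for the abelian part, and pass to a limit. The limit need not come from a subgroup, but only its rank will matter. The argument has three parts.

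First, we treat points over a fixed number field (Section~\ref{sec:rational}). Almost all of them reduce to a point at infinity of the curve at some good place, and this puts a fixed subtorus inside the varying subgroup. This is the valuation argument of \cite[Lemma 4]{BHMZ} and \cite[Section 3]{BKS}. It becomes very short when carried out on the curve itself.

Second, we treat points of bounded height (Section~\ref{sec:bounded}), and here we depart entirely from \cite{BKS}. A toric relation confines the Galois orbits, in the limit, to a real-analytic curve, whereas an abelian relation spreads them over the whole Riemann surface. So the two cannot occur together. This disposes of the mixed case without the delicate equidistribution theorem on semiabelian varieties \cite{KuehneSmall}. Two toric relations are excluded by the maximum principle, and two abelian relations by the method of Szpiro--Ullmo--Zhang \cite{SUZ} and Ullmo \cite{Ullmo}. Several earlier works use related ideas. Poonen \cite{Poonen} and Zhang \cite{ZhangDiv} combined equidistribution with groups of finite rank. DeMarco and Mavraki \cite{DM} applied it to real limits of linear relations on elliptic surfaces. For abelian varieties, limits of orthogonal projectors are combined with Ullmo's argument in \cite{OAIa}.

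Third, we bound the height (Section~\ref{sec:proof}). We need only a generic form of the bounded height theorem, for a curve and for $C\times C$, and we prove it in full. The combination of compactness with a numerical criterion for bigness is Habegger's \cite{Habegger}, and the use of differential forms built from canonical local heights is K\"uhne's \cite{Kuehne}. The elementary Lemma~\ref{lem:forms} takes the place of Ax's theorem, and a suitable choice of conjugates makes the structure theorem unnecessary.

\section{Preliminaries}\label{sec:prelim}

We regard $\QQ$ as a subfield of $\C$. Unless stated otherwise, varieties, subgroups and points are over $\QQ$, and curves in $G$ are closed and irreducible. A sequence in an irreducible variety is \emph{generic} if each proper closed subset contains only finitely many of its terms. Every sequence of distinct points has a subsequence that is generic in a closed irreducible subvariety of positive dimension: take a minimal closed set containing infinitely many terms.

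We write $G$ as an extension
\[
0\longrightarrow \Gm^t\longrightarrow G\stackrel{\pi}{\longrightarrow} A\longrightarrow 0
\]
and fix a symmetric ample line bundle $L$ on the abelian variety $A$. Let $\omega_A$ be the invariant positive $(1,1)$-form representing $c_1(L)$. Let $\|\cdot\|$ be the square root of the N\'eron--Tate height of $L$, a norm on $A(\QQ)\otimes\Q$. For a fixed norm $|\cdot|$ on $\End(A)\otimes\R$, the triangle inequality applied to a basis of $\End(A)$ gives a constant $c$ with
\begin{equation}\label{eq:operator}
\|Ry\|\le c\,|R|\,\|y\|\qquad (R\in\End(A)\otimes\Q,\ y\in A(\QQ)).
\end{equation}
On $\R^t$, the symbol $|\cdot|$ denotes the $\ell^1$-norm. We normalize $dd^c$ by $dd^c\log|z|=\delta_0$.

\subsection{Local and global heights}\label{sub:heights}

We use the standard properties of Weil functions and Weil heights; see \cite[Chapter 10]{Lang} and \cite[Part B]{HS}. Let $\ov G$ be the usual compactification of $G$ as a $(\PP^1)^t$-bundle over $A$. Its boundary is a divisor $E=\sum_{j=1}^t(E_j^0+E_j^\infty)$ with $E_j^0\cap E_j^\infty=\emptyset$. By \cite[Proposition 2.6]{Vojta}, there are homomorphisms
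\[
\lambda_w=(\lambda_{1,w},\dots,\lambda_{t,w})\colon G(\QQ)\longrightarrow\R^t,
\]
indexed by the places $w$ of $\QQ$, such that $(\lambda_{j,w})_w$ is a Weil function for $E_j^\infty-E_j^0$. Hence $(|\lambda_w|)_w$ is a Weil function for $E$.

A bounded homomorphism to $\R$ is zero. Therefore the $\lambda_w$ are unique, are compatible with Galois conjugation, and restrict to $(\log|z_j|_w)_j$ on $\Gm^t$. Moreover, if a homomorphism $\varphi\colon G\to G'$ is given on the maximal tori by the integer matrix $M$, then
\begin{equation}\label{eq:functorial}
\lambda_w\circ\varphi=M\lambda_w.
\end{equation}
Indeed, the difference vanishes on $\Gm^t$. It descends to a homomorphism on the projective variety $A$ that is locally bounded, hence bounded.

At the place given by $\QQ\subset\C$ we omit the index $w$. The map $\lambda$ is a continuous homomorphism $G(\C)\to\R^t$, so it lifts to an $\R$-linear map on $\Lie(G)$. Thus $\lambda_j$ is pluriharmonic and $\partial\lambda_j$ is an invariant holomorphic $1$-form. Over a small ball in $A(\C)$, the function $\lambda_j$ differs from the logarithm of the absolute value of a fiber coordinate by the real part of a holomorphic function on the ball. So we can choose local holomorphic fiber coordinates with
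\begin{equation}\label{eq:coordinates}
\lambda_j=\log|z_j|\qquad(1\le j\le t).
\end{equation}
The $\partial\lambda_j$, together with the pullback of a basis of $H^0(A_\C,\Omega^1)$, form a basis of the invariant $1$-forms on $G_\C$. In particular, all invariant $1$-forms have at most logarithmic poles along $E$.

A sum $\sum_w r_w(\cdots)$ always runs over the places of a sufficiently large number field $K'$, with weights $r_w=[K'_w:\Q_w]/[K':\Q]$. The function
\[
h(x)=\sum_w r_w|\lambda_w(x)|+\|\pi(x)\|^2
\]
is the restriction to $G$ of a Weil height on $\ov G$. Consequently, if $Z$ is an open subset of a projective variety with an ample height $h_F\ge1$, and $f\colon Z\to G$ is a morphism, then
\begin{equation}\label{eq:upper}
h(f(z))\le c(f)\,h_F(z)\qquad(z\in Z(\QQ)).
\end{equation}

\subsection{Subgroups and projectors}

Let $H\subseteq G$ be a connected algebraic subgroup with maximal torus $T_H$. As $H$ is divisible, the preimage of $\Tors(G/H)$ in $G$ is $H+\Tors(G)$. Thus $G^{[s]}$ is the union of the sets $H+\Tors(G)$ with $H$ connected of codimension at least $s$.

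Let $P_H\in\mathrm{M}_t(\Q)$ be the orthogonal projector whose kernel is spanned by the cocharacters of $T_H$. By Poincar\'e reducibility for $A$ \cite[Section 5.3]{BL}, there is an element $Q_H\in\End(A)\otimes\Q$ acting on $\Lie(A)$ as the $\omega_A$-orthogonal projector with kernel $\Lie(\pi(H))$. Taking the rank of $Q_H$ over $\C$, we have
\[
\rk P_H+\rk Q_H=\codim H.
\]

\begin{lem}\label{lem:projectors}
Let $H,H_1,H_2,\dots$ be connected algebraic subgroups of $G$.
\begin{enumerate}[label=(\alph*)]
\item Let $\bar x\in G/H$ be the image of $x\in G$. Then $\lambda_w(\bar x)=0$ if and only if $P_H\lambda_w(x)=0$. If $\bar x$ is torsion, then $P_H\lambda_w(x)=0$ for all $w$, and $Q_H\pi(x)=0$ in $A(\QQ)\otimes\Q$.
\item Along a subsequence, $P_{H_n}$ and $Q_{H_n}$ have constant ranks and converge to orthogonal projectors $P\in\mathrm{M}_t(\R)$ and $Q\in\End(A)\otimes\R$ of the same ranks.
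\item If $G$, the coordinates on $\Gm^t$ and all endomorphisms of $A$ are defined over a number field $K$, then so is $H$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix of $G\to G/H$ on the maximal tori has the same kernel as $P_H$, and $Q_H$ annihilates $\pi(H)$. So (a) follows from \eqref{eq:functorial}. Part (b) holds because the orthogonal projectors of a given rank form a compact set and $\End(A)\otimes\R$ acts faithfully on $\Lie(A)$.

In (c), both $T_H$ and $\pi(H)$ are defined over $K$. A conjugate $H'$ of $H$ therefore has the same maximal torus and the same image in $A$. The group $(H+H')/T_H$ is a quotient of the abelian variety $H/T_H\times H'/T_H$, so $T_H$ is also the maximal torus of $H+H'$. Hence $\dim(H+H')=\dim T_H+\dim\pi(H)=\dim H$, and $H'=H$.
\end{proof}

For $Q$ as in (b), we write $Q^*\omega_A$ for the invariant form obtained from $\omega_A$ by pullback on $\Lie(A)$. It is a sum of $\rk Q$ terms $i\theta\wedge\bar\theta$, with linearly independent invariant $1$-forms $\theta$.

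\subsection{Transverse curves}

A curve $C\subseteq G$ is \emph{transverse} if it lies in no coset of a proper algebraic subgroup. We write $\Delta(x,y)=x-y$ for the difference map of $G$.

\begin{lem}\label{lem:forms}
Let $C\subseteq G$ be transverse and let $\alpha,\beta$ be invariant $1$-forms on $G_\C$.
\begin{enumerate}[label=(\alph*)]
\item If $\alpha\ne0$, then $\alpha$ does not vanish identically on the smooth locus of $C$.
\item If $\alpha,\beta$ are linearly independent, then $\Delta^*(\alpha\wedge\beta)$ does not vanish identically on the smooth locus of $C\times C$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $C-C$ generates $G$, the map $C^{2r}\to G$ given by $\sum_{j=1}^r(x_j-y_j)$ is dominant for large $r$. The pullback of $\alpha\neq0$ is then non-zero. It is a signed sum of pullbacks of $\alpha|_C$, which proves (a). In (b), part (a) shows that $\alpha|_C=q\cdot\beta|_C$ for a non-constant rational function $q$. Hence, on $C\times C$,
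\[
\Delta^*(\alpha\wedge\beta)=(q(y)-q(x))\,\pr_1^*\beta\wedge\pr_2^*\beta\neq0.\qedhere
\]
\end{proof}

Let $\ov C$ be the smooth projective model of $C$. Let $\Sigma\subset\ov C$ be the finite set of points that map to the boundary of $\ov G$, and put $C^\circ=\ov C\setminus\Sigma$. We identify smooth points of $C$ with points of $C^\circ$. For $b\in\Sigma$, let $e_b\in\Z^t$ be the vector of multiplicities at $b$ of the pullbacks of the divisors $E_j^\infty-E_j^0$. Since $E_j^0$ and $E_j^\infty$ are disjoint, $e_b\ne0$.

\subsection{Unlikely sequences}\label{sub:unlikely}

Let $G$ and a transverse curve $C\subseteq G$ be defined over a number field $K$. Let $S$ be a finite set of places of $K$ containing the archimedean ones. A pair $(x,H)$, consisting of a point $x\in C$ and a connected algebraic subgroup $H$ of codimension at least $2$, is \emph{unlikely} if
\begin{enumerate}[label=(U\arabic*)]
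\item $x^\sigma-x\in H+\Tors(G)$ for all $\sigma\in\Gal(\QQ/K)$, and
\item the image $\bar x\in G/H$ satisfies $\lambda_w(\bar x)=0$ for all $w$ not above $S$.
\end{enumerate}
An \emph{unlikely sequence} is an infinite sequence of unlikely pairs $(x_n,H_n)$, for fixed $G,C,K,S$, in which the $x_n$ are distinct smooth points of $C$. We will show that no unlikely sequence exists, and deduce Theorem~\ref{thm:main} from this.

Both conditions persist when $K$ and $S$ are enlarged. We may therefore always assume that $K$ is as in Lemma~\ref{lem:projectors}(c), that $L$ and the points of $\Sigma$ are defined over $K$, and that $\sqrt{-1}\in K$.

\section{Points over a fixed number field}\label{sec:rational}

The theorems of Siegel and Faltings enter only through the following proposition.

\begin{prop}\label{prop:rational}
Let $(x_n,H_n)$ be an unlikely sequence in which all $x_n$ are defined over one number field. Then some one-dimensional subtorus of $G$ lies in $H_n$ for infinitely many $n$.
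\end{prop}

\begin{proof}
We may assume that $x_n\in C^\circ(K)$ for all $n$. By Lemma~\ref{lem:forms}(a), the invariant $1$-forms of $G$ inject into $H^0(\ov C,\Omega^1(\Sigma))$. As $\dim G\ge2$, the line bundle $\Omega^1(\Sigma)$ has positive degree. That is, $2g-2+|\Sigma|>0$, where $g$ is the genus of $\ov C$.

Enlarge $S$ so that $\ov C$ has a smooth projective model over $\mathcal O_{K,S}$ in which the points of $\Sigma$ give disjoint sections. For $v\notin S$ and $b\in\Sigma$, let $\ell_{b,v}\geq0$ be the Weil function of $b$ defined by this model. Thus $\ell_{b,v}(x)>0$ exactly when $x$ and $b$ have the same reduction at $v$. Two Weil functions for the same divisor agree at all but finitely many places. After enlarging $S$ again, we therefore have
\[
\lambda_v(x)=\sum_{b\in\Sigma}\ell_{b,v}(x)\,e_b\qquad(x\in C^\circ(K),\ v\notin S),
\]
and at most one term of this sum is non-zero.

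Since $2g-2+|\Sigma|>0$, only finitely many $x\in C^\circ(K)$ satisfy $\ell_{b,v}(x)=0$ for all $b\in\Sigma$ and $v\notin S$. This is Siegel's theorem \cite[Part D]{HS} if $\Sigma\ne\emptyset$, and Faltings' theorem \cite{Faltings} if $\Sigma=\emptyset$. So for every large $n$ there are $v\notin S$ and $b\in\Sigma$ such that $\lambda_v(x_n)$ is a non-zero multiple of $e_b$. By (U2) and Lemma~\ref{lem:projectors}(a), we get $P_{H_n}e_b=0$. This says that $H_n$ contains the image of the cocharacter $e_b$. Some $b$ occurs infinitely often.
\end{proof}

\section{Points of bounded height}\label{sec:bounded}

The goal of this section is the following statement.

\begin{prop}\label{prop:bounded}
There is no unlikely sequence $(x_n,H_n)$ for which $h(x_n)$ is bounded.
\end{prop}

\subsection{Zhang's inequality}

Let $X$ be a smooth, geometrically irreducible, projective variety of dimension $d$ over $K$. Let $\ov M$ be an ample $\Q$-line bundle $M$ on $X$ with a semipositive adelic metric. With heights and arithmetic intersection numbers normalized by $[K:\Q]$, Zhang's theorem \cite[Theorem 1.10]{Zhang} gives
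\begin{equation}\label{eq:zhang}
\inf_{y\in X(\QQ)}h_{\ov M}(y)\ \le\ \frac{\ov M^{\,d+1}}{(d+1)M^d}\ \le\ \liminf_{n\to\infty}h_{\ov M}(y_n)
\end{equation}
for every generic sequence $(y_n)$ in $X$. At a complex place, any continuous metric with non-negative curvature current is allowed, since it is a uniform limit of smooth such metrics \cite[Th\'eor\`eme 4.6.1]{Maillot}.

We call $\ov M$ \emph{good} if moreover $h_{\ov M}\ge0$ on $X(\QQ)$. The canonical metrics of \cite[Section 2]{Zhang} give two examples. One is $\ov{\mathcal O}(1)$ on $\PP^1$, with the usual Weil height and curvature $dd^c\log^+|z|$. The other is $\ov L$ on $A$, with height $\|\cdot\|^2$ and curvature $\omega_A$. A non-negative rational combination of pullbacks of these is good as soon as its underlying bundle is ample.

Curvatures are taken at the complex place $v_0$ given by $K\subset\C$, whose weight is $r_0=2/[K:\Q]$. For $y\in X(\QQ)$, let $\mu_y$ be the uniform probability measure on the $\Gal(\QQ/K)$-orbit of $y$ in $X(\C)$. In the next two lemmas, $(y_n)$ is a generic sequence such that $\mu_{y_n}$ converges weakly to a measure $\nu$. The lemmas are versions of the variational principle of \cite{SUZ}.

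\begin{lem}\label{lem:variation}
Let $\ov M$ be good, with curvature $\omega$. Let $f\colon X(\C)\to\R$ be continuous with $\omega+dd^cf\ge0$. Then
\[
\frac1{r_0}\limsup_{n\to\infty}h_{\ov M}(y_n)+\int f\,d\nu\ \ge\ \frac1{(d+1)M^d}\sum_{j=0}^d\int f\,\omega^j\wedge(\omega+dd^cf)^{d-j}.
\]
\end{lem}

\begin{proof}
The left inequality in \eqref{eq:zhang} gives $\ov M^{\,d+1}\ge0$. Multiplying the metric at $v_0$ by $e^{-f}$ preserves semipositivity. It adds $r_0\int f\,d\mu_y$ to the height of $y$, and it adds $r_0$ times the displayed sum to $\ov M^{\,d+1}$. Apply the right inequality in \eqref{eq:zhang} to the new metric.
\end{proof}

\begin{lem}\label{lem:equi}
Let $\ov M_1,\ov M_2,\dots$ be good, with smooth curvature forms $\omega_m$ converging uniformly to $\omega$. Suppose that $\limsup_n h_{\ov M_m}(y_n)\to0$ as $m\to\infty$. If $\omega$ is positive definite on a non-empty open set $U$, then $\nu=\omega^d/\int\omega^d$ on $U$.
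\end{lem}

\begin{proof}
Let $f$ be a smooth real function with compact support in $U$. For small $|\varepsilon|$ and all large $m$ we have $\omega_m+\varepsilon\,dd^cf\ge0$. Apply Lemma~\ref{lem:variation} to $\ov M_m$ and $\varepsilon f$, and let $m\to\infty$. As $M_m^d\to\int\omega^d>0$, we obtain
\[
\varepsilon\int f\,d\nu\ \ge\ \varepsilon\,\frac{\int f\,\omega^d}{\int\omega^d}+O(\varepsilon^2).
\]
Now let $\varepsilon\to0$ from both sides.
\end{proof}

\subsection{Passing to the limit}

Suppose that $(x_n,H_n)$ is a counterexample to Proposition~\ref{prop:bounded}. Put $P_n=P_{H_n}$ and $Q_n=Q_{H_n}$. After passing to a subsequence, $P_n\to P$ and $Q_n\to Q$ as in Lemma~\ref{lem:projectors}(b), and $\mu_{x_n}$ converges weakly to a measure $\nu$ on $\ov C(\C)$. Note that $\rk P+\rk Q\ge2$. Set
\[
\kappa_{n,w}=P_n\lambda_w(x_n),\qquad \gamma_n=Q_n\pi(x_n).
\]
By (U1) and Lemma~\ref{lem:projectors}(a), these do not change when $x_n$ is replaced by a conjugate over $K$. So $\kappa_{n,w}$ depends only on the place of $K$ below $w$, and $\gamma_n$, being the average of its conjugates, lies in $A(K)\otimes\Q$. By (U2), $\kappa_{n,w}=0$ unless $w$ is above $S$.

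Thus $((\kappa_{n,v})_{v\in S},\gamma_n)$ is a sequence in $(\R^t)^S\times(A(K)\otimes\R)$. It is bounded because $h(x_n)$ is, and this space has finite dimension by the Mordell--Weil theorem. We may therefore assume that the sequence converges. Define
\[
\eta_m(x)=\sum_w r_w|P_m\lambda_w(x)-\kappa_{m,w}|+\|Q_m\pi(x)-\gamma_m\|^2 .
\]
At $x=x_n$, the vectors inside the norms equal
\[
(P_m-P_n)\lambda_w(x_n)+\kappa_{n,w}-\kappa_{m,w}\quad\text{and}\quad(Q_m-Q_n)\pi(x_n)+\gamma_n-\gamma_m.
\]
Using \eqref{eq:operator} and the bound on $h(x_n)$, we conclude that
\begin{equation}\label{eq:small}
\eta_m(x_n)\longrightarrow0\qquad\text{as }m,n\to\infty.
\end{equation}

The maps $u_n=P_n\lambda-\kappa_{n,v_0}\colon C^\circ(\C)\to P_n\R^t$ converge locally uniformly to a map $u\colon C^\circ(\C)\to P\R^t$. Consider the open set
\[
V=\{z\in C^\circ(\C): u(z)\ne0\}.
\]
Since $u_n$ vanishes on the Galois orbit of $x_n$, each compact subset of $V$ misses this orbit for large $n$. Hence
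\begin{equation}\label{eq:support}
\nu(V)=0.
\end{equation}
For $0\ne a\in P\R^t$, the function $a\cdot u$ differs from $a\cdot\lambda$ by a constant. It is harmonic, and it is non-constant by Lemma~\ref{lem:forms}(a) applied to $\partial(a\cdot\lambda)$. In particular, $V\ne\emptyset$ if $P\ne0$.

\subsection{Proof of Proposition \ref{prop:bounded}}

We derive a contradiction in each of three cases.

\medskip\noindent\emph{The toric case: $Q=0$.}
Here $\rk P\ge2$. Choose a point $z\in V$ and an open coordinate disc $D\ni z$ with closure in $V$. Choose $0\ne a\in P\R^t$ orthogonal to $u(z)$, and non-zero vectors $a_m\in P_m\Q^t$ with $a_m\to a$.

As $Q_m=0$, we have $\pi(H_m)=A$. So $G/H_m$ is the quotient of $\Gm^t$ by a subgroup with identity component $T_{H_m}$. For some integer $k\ge1$ depending on $m$, the character $ka_m$ of $\Gm^t$ therefore extends to a character $\chi$ of $G$ that is trivial on $H_m$. A character of $G$ is determined by its restriction to $\Gm^t$, so $\chi$ is defined over $K$. By (U1), the conjugates of $\chi(x_m)$ differ by roots of unity. Replacing $k$ by a multiple, we may assume that $\chi(x_m)\in K^\times$.

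Since $C$ is transverse, $\psi=\chi/\chi(x_m)$ defines a non-constant $K$-morphism $\ov C\to\PP^1$. By \eqref{eq:functorial},
\[
\log|\psi(x)|_w=k\,a_m\cdot(P_m\lambda_w(x)-\kappa_{m,w}).
\]
The bundle $\ov M_m=\frac2k\psi^*\ov{\mathcal O}(1)$ is good. Its degree is $\sum_{b\in\Sigma}|a_m\cdot e_b|$, which is bounded in $m$. On $C^\circ$, its curvature is $dd^c|a_m\cdot u_m|$, and by the product formula its height is
\[
h_{\ov M_m}(x)=\frac1k\sum_w r_w\bigl|\log|\psi(x)|_w\bigr|\le|a_m|\,\eta_m(x).
\]

Replace the subharmonic function $|a_m\cdot u_m|$ inside $D$ by the harmonic function with the same boundary values. The result is again subharmonic. It has the form $|a_m\cdot u_m|+f_m$, where $f_m\ge0$ is continuous and vanishes outside $D$. Lemma~\ref{lem:variation} applies to $f_m$, and $\int f_m\,d\nu=0$ by \eqref{eq:support}. Dropping a non-negative term and using \eqref{eq:small}, we find
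\[
0\le\int f_m\,dd^c|a_m\cdot u_m|\le\frac{2\deg M_m}{r_0}\,\limsup_{n\to\infty}h_{\ov M_m}(x_n)\longrightarrow0\qquad(m\to\infty).
\]
By the maximum principle, $f_m$ converges uniformly to the function $f$ obtained in the same way from $|a\cdot u|$. The positive measures $dd^c|a_m\cdot u_m|$ converge weakly to $dd^c|a\cdot u|$. Hence $\int f\,dd^c|a\cdot u|=0$.

On the other hand, $|a\cdot u|$ is non-constant on $D$ and attains its minimum at $z$, so it is not harmonic on $D$. Thus $dd^c|a\cdot u|$ has positive mass on $D$, and $f>0$ on $D$ by the strong maximum principle. The integral is therefore positive, a contradiction.

\medskip\noindent\emph{The mixed case: $Q\ne0$ and $P\ne0$.}
Choose $k\ge1$, depending on $m$, such that $kQ_m\in\End(A)$ and $k\gamma_m$ is represented by a point $\gamma\in A(K)$. The map $\psi=kQ_m\circ\pi-\gamma$ extends to a $K$-morphism $\ov C\to A$. Put $\ov M_m=k^{-2}\psi^*\ov L$. Its height on $C^\circ$ is at most $\eta_m$, and its curvature $\omega_m=\pi^*Q_m^*\omega_A$ converges uniformly on $\ov C(\C)$ to $\omega=\pi^*Q^*\omega_A$.

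By Lemma~\ref{lem:forms}(a), we have $\omega_m\ne0$, so $\ov M_m$ is good. By the same lemma, $\omega$ is positive on the complement $U$ of a finite subset of $\ov C(\C)$. Now \eqref{eq:small} and Lemma~\ref{lem:equi} give $\nu=\omega/\int\omega$ on $U$. As $V$ is open and non-empty, this contradicts \eqref{eq:support}.

\medskip\noindent\emph{The abelian case: $P=0$.}
Here $\rk Q\ge2$, and we follow Ullmo \cite{Ullmo}. Define $k$, $\psi$, $\ov M_m$, $\omega$ and $U$ as in the mixed case, where their construction used only $Q\neq 0$. On $X=\ov C\times\ov C$, let $\ov N_m$ be $k^{-2}$ times the pullback of $\ov L$ under $(x,y)\mapsto\psi(x)-\psi(y)$. Its height on $C^\circ\times C^\circ$ is at most $2\eta_m(x)+2\eta_m(y)$, and its curvature converges uniformly to $\beta=\Delta^*\pi^*Q^*\omega_A$. The form $\alpha=\pr_1^*\omega+\pr_2^*\omega$ is positive definite on $U\times U$.

The pairs $(x_n,x_{n'})$ are Zariski dense in $X$, which contains only countably many curves over $\QQ$. So we can choose a generic sequence of such pairs whose orbit measures converge to some $\nu'$. Both indices then tend to infinity. By \eqref{eq:small}, Lemma~\ref{lem:equi} applies to the good bundles
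\[
\pr_1^*\ov M_m+\pr_2^*\ov M_m+s\ov N_m
\]
for each $s\in\{0,1,2\}$. On $U\times U$, each $(\alpha+s\beta)^2$ is therefore a positive constant times $\nu'$. Hence there is a constant $c$ with
\[
2\beta^2=(\alpha+2\beta)^2-2(\alpha+\beta)^2+\alpha^2=c\,\alpha^2\qquad\text{on }U\times U.
\]
Since $\Delta$ is constant on the diagonal, $\beta^2$ vanishes at every diagonal point. Thus $c=0$, and $\beta^2=0$ on $U\times U$. As $\rk Q\ge2$, this contradicts Lemma~\ref{lem:forms}(b). \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Reduction to unlikely sequences}

\begin{lem}\label{lem:reduction}
If Theorem~\ref{thm:main} fails, then an unlikely sequence exists.
\end{lem}

\begin{proof}
Let $C\subseteq G$ be a counterexample. Let $p_0+G_0$, with $p_0\in C$, be the smallest coset containing $C$. Then $G_0$ is connected and $C-p_0$ is transverse in $G_0$. By Lemma~\ref{lem:projectors}(c), there is a number field $K$ over which $G$, $C$, $p_0$ and all connected subgroups of $G$ are defined. Choose $S$ such that $\lambda_w(p_0)=0$ for all $w$ not above $S$.

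Let $p\in C\cap G^{[2]}$, say $p\in H+\Tors(G)$ with $H$ connected of codimension at least $2$. The curve $C\subseteq p+G_0$ lies in a torsion translate of $G_0+H$, so $G_0+H=G$ by hypothesis. If $H_0$ is the identity component of $G_0\cap H$, then $G_0/H_0\to G/H$ is thus an isogeny. In particular, $H_0$ has codimension at least $2$ in $G_0$.

Put $x=p-p_0$. For $\sigma\in\Gal(\QQ/K)$, the image of $x^\sigma-x=p^\sigma-p$ in $G/H$ is torsion. The image of $x$ in $G/H$ agrees with that of $-p_0$ up to torsion, so by \eqref{eq:functorial} it is annihilated by $\lambda_w$ for $w$ not above $S$. An isogeny has finite kernel and a non-singular matrix on the maximal tori, so both statements also hold in $G_0/H_0$. Hence $(x,H_0)$ is an unlikely pair for $C-p_0\subseteq G_0$. There are infinitely many such $x$.
\end{proof}

\subsection{A height bound}

\begin{prop}\label{prop:height}
Let $Z$ be a dense open subset of a smooth irreducible projective variety $\ov Z$ of dimension $d\in\{1,2\}$. Let $h_F\ge1$ be a height attached to a very ample divisor $F$ on $\ov Z$. Let $f\colon Z\to G$ be a morphism such that
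\[
f^*(\alpha_1\wedge\dots\wedge\alpha_d)\ne0
\]
for all linearly independent invariant $1$-forms $\alpha_1,\dots,\alpha_d$ on $G_\C$. Then every generic sequence $(z_n)$ in $Z$ with $f(z_n)\in G^{[d]}$ has a subsequence on which $h_F$ is bounded.
\end{prop}

\begin{proof}
Write $f(z_n)\in H_n+\Tors(G)$ with $H_n$ connected of codimension at least $d$. Pass to a subsequence along which $P_n=P_{H_n}\to P$ and $Q_n=Q_{H_n}\to Q$, so that $\rk P+\rk Q\ge d$. Put
\[
h_m(x)=\sum_w r_w|P_m\lambda_w(x)|+\|Q_m\pi(x)\|^2.
\]
By Lemma~\ref{lem:projectors}(a), the value $h_m(f(z_n))$ is unchanged if $P_m$ and $Q_m$ are replaced by $P_m-P_n$ and $Q_m-Q_n$. So \eqref{eq:operator} and \eqref{eq:upper} give
\begin{align}
h_m(f(z))&\le c_1h_F(z) &&(z\in Z(\QQ)),\label{eq:all}\\
h_m(f(z_n))&\le\varepsilon_mh_F(z_n) &&(n\ge m),\label{eq:tiny}
\end{align}
where $\varepsilon_m\to0$. Here and below, $c_1,c_2,c_3$ are positive constants independent of $m$.

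We first realize $h_m\circ f$ as a Weil height. Choose $k\ge1$ such that $kP_m$ and $kQ_m$ are integral. Let $\rho\colon G\to G'$ be the pushout along $kP_m\colon\Gm^t\to\Gm^t$. The group $G'$ is again an extension of $A$ by $\Gm^t$, and we mark its data with a prime. By \eqref{eq:functorial}, $\lambda'_w\circ\rho=kP_m\lambda_w$. After blowing up finitely many points outside $Z$ (none if $d=1$), the map $\rho\circ f$ extends to a morphism $Z_m\to\ov{G'}$. Let $D_m$ be the pullback to $Z_m$ of the $\Q$-divisor class
\[
k^{-1}E'+k^{-2}\,\pi'^*(kQ_m)^*L.
\]
Then $h_m\circ f$ is the restriction to $Z$ of a Weil height for $D_m$. We keep the notation $F$ for the pullback of $F$ to $Z_m$.

Next we bound $D_m^d$ from below. The function $\sum_j\log(2\cosh(\lambda'_j/k))$ defines a continuous plurisubharmonic metric on $k^{-1}E'$. Indeed, in the coordinates \eqref{eq:coordinates} its $j$-th term is $\log(1+|z_j|^{2/k})-k^{-1}\log|z_j|$, which is symmetric in $z_j$ and $1/z_j$. So $D_m$ has a continuous plurisubharmonic metric whose curvature on $Z(\C)$ is $f^*\Theta_m$, where
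\[
\Theta_m=\sum_{j=1}^t dd^c\log\cosh\bigl((P_m\lambda)_j\bigr)+\pi^*Q_m^*\omega_A .
\]
It follows that $D_m$ is nef. Moreover $D_m^d\ge\int_{Z(\C)}f^*\Theta_m^d$, since the Monge--Amp\`ere measure of such a metric is positive of total mass $D_m^d$ \cite[Chapter III, \S3]{Demailly}.

The forms $\Theta_m$ converge pointwise to the form $\Theta$ defined in the same way by $P$ and $Q$. For a pluriharmonic function $\ell$, the form $dd^c\log\cosh\ell$ is a positive function times $i\,\partial\ell\wedge\bar\partial\ell$. So $\Theta$ is a sum of forms $i\alpha\wedge\bar\alpha$ with everywhere positive coefficients, where the invariant $1$-forms $\alpha$ span a space of dimension $\rk P+\rk Q\ge d$. By the hypothesis on $f$, the non-negative form $f^*\Theta^d$ is not identically zero. Fatou's lemma gives
\[
D_m^d\ge c_2\qquad\text{for all large }m.
\]

We also have $D_m^{d-1}\cdot F\le c_3$. This is trivial if $d=1$. If $d=2$, restrict \eqref{eq:all} to a general curve in $|F|$. On a curve the ratio of two heights tends to the ratio of the degrees, whence $D_m\cdot F\le c_1F^2$.

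Fix a rational number $\delta$ with $0<\delta<c_2/(2c_3)$. For large $m$, a positive multiple of $D_m-\delta F$ is effective by Riemann--Roch. Indeed, if $d=1$ this class has positive degree. If $d=2$, it has positive self-intersection and positive intersection with the nef class $D_m$. Therefore
\[
h_m(f(z))\ge\delta\,h_F(z)-O_m(1)
\]
outside a proper closed subset of $Z$ that depends on $m$. Fix one large $m$ with $\varepsilon_m\le\delta/2$. Since $(z_n)$ is generic, comparison with \eqref{eq:tiny} bounds $h_F(z_n)$.
\end{proof}

\subsection{Conclusion}

By Lemma~\ref{lem:reduction}, it suffices to show that no unlikely sequence exists. Suppose otherwise, and choose $G$, $C$, $K$, $S$ and an unlikely sequence $(x_n,H_n)$ with $\dim G$ minimal. Note that $\dim G\ge2$.

Let $N\subseteq G$ be an algebraic subgroup whose identity component lies in $H_n$ for infinitely many $n$, and enlarge $K$ so that $N$ is defined over it. Then $\dim G/N\ge2$, and the closure of the image of $C$ in $G/N$ is a transverse curve. For these $n$, the images of the pairs $(x_n,H_n)$ are unlikely by \eqref{eq:functorial}. They contain an unlikely sequence, because $C\to G/N$ has finite fibers.

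We use this remark twice. The stabilizer of $C$ is finite, as $C$ is not a coset. Dividing by it, we may assume that it is trivial. Next, the minimality of $\dim G$ shows that
\begin{equation}\label{eq:minimal}
\text{no connected subgroup $N\ne0$ lies in $H_n$ for infinitely many $n$.}
\end{equation}

By \eqref{eq:minimal} and Proposition~\ref{prop:rational}, only finitely many $x_n$ are defined over any given number field. Choose number fields $K\subseteq K_1\subseteq K_2\subseteq\cdots$ with union $\QQ$. After passing to a subsequence, there are $\sigma_n\in\Gal(\QQ/K_n)$ with $x_n^{\sigma_n}\ne x_n$. After passing to a further subsequence, the points
\[
z_n=(x_n^{\sigma_n},x_n)
\]
form a generic sequence in the smooth locus $Z$ of a closed irreducible subvariety of $C\times C$ of dimension $d\in\{1,2\}$. Fix a smooth projective compactification of $Z$ and a height $h_F$ as in Proposition~\ref{prop:height}. By (U1),
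\[
0\neq\Delta(z_n)\in H_n+\Tors(G).
\]
We claim that Proposition~\ref{prop:height} applies to $(z_n)$. If $d=2$, it applies with $f=\Delta|_Z$ by Lemma~\ref{lem:forms}(b).

Suppose that $d=1$. The map $\Delta|_Z$ is not constant, since its non-zero value would otherwise stabilize $C$. Let $y+N$ be the smallest coset containing $\Delta(Z)$, so that $N\ne0$ is connected. For large $n$, both $y$ and $N$ are defined over $K_n$. In $G/N$ we then have $\sigma_n^j(\bar x_n)=\bar x_n+j\bar y$ for all $j\geq1$. Some power of $\sigma_n$ fixes $x_n$, so $\bar y$ is torsion, and we may choose $y\in\Tors(G)$.

Consider $f=\Delta-y\colon Z\to N$. The closure of its image is transverse in $N$, so Lemma~\ref{lem:forms}(a) gives the required condition on $1$-forms. A positive multiple of $f(z_n)$ lies in $N\cap H_n$, which by \eqref{eq:minimal} is a proper subgroup of $N$ for large $n$. Thus $f(z_n)\in N^{[1]}$ for large $n$, and Proposition~\ref{prop:height} applies with $N$ in place of $G$. This proves the claim.

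In both cases, $h_F(z_n)$ is bounded along a subsequence. By \eqref{eq:upper}, applied to the second projection $Z\to G$, so is $h(x_n)$. This contradicts Proposition~\ref{prop:bounded} and proves Theorem~\ref{thm:main}. \qed

\end{document}
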